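\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\R{{\mathcal R}}
\def\T{{\mathcal T}}
\def\HH{{\mathcal H}}

\begin{document}

\title{A Short Proof of the Half-Integral Erd\H{o}s-P\'{o}sa Property for Topological Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu proved that for every graph $H$, every graph has either many subdivisions of $H$ that together use each vertex at most twice, or a small set of vertices meeting all subdivisions of $H$.
His theorem allows each branch vertex to be confined to a prescribed set, and it implies a conjecture of Thomas on minors.

We give a short proof of this theorem in its full rooted form.
It uses Menger's theorem, the grid theorem and the unique linkage theorem, and it involves no surfaces, vortices, clique minors or well-quasi-ordering.
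The main idea is to give each subdivision a private band of rows in one wall, while the columns of the wall pass from one subdivision to another as they are needed.
\end{abstract}

\section{Introduction}

Given a family of subgraphs of a graph, one can try to pack many disjoint members, or to cover all members by few vertices.
Erd\H{o}s and P\'{o}sa \cite{ep} showed that for cycles, the covering number is bounded by a function of the packing number.
Robertson and Seymour \cite{rsV} showed that the same holds for $H$-minors exactly when $H$ is planar.

The known obstructions for non-planar $H$ disappear if the members of a packing may overlap slightly.
A graph $G$ {\it half-integrally packs} $k$ members of a family of its subgraphs if there is a list of $k$ members such that no vertex of $G$ lies in more than two entries of the list.
(A member may be listed twice, so a list of length $2k$ has at least $k$ distinct entries.)
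Reed \cite{reed} proved an Erd\H{o}s-P\'{o}sa theorem for odd cycles under this relaxation, and Thomas proposed one for minors.

\begin{conjecture}[Thomas, see \cite{k}] \label{conj}
Let $H$ be a graph.
If a graph $G$ does not half-integrally pack $k$ subgraphs having an $H$-minor, then $G$ can be made $H$-minor free by deleting a set of vertices whose size is bounded in terms of $H$ and $k$.
\end{conjecture}

Kawarabayashi \cite{k} settled the cases $H=K_6$ and $H=K_7$, and Norin announced a general proof (see \cite{liu}).
The first published proof is due to Liu \cite{liu}, who obtained a stronger result on rooted topological minors.

A {\it subdivision of $H$ in $G$} is a subgraph of $G$ that arises from $H$ by replacing edges with internally disjoint paths, and loops with cycles.
It comes with a specified {\it branch vertex} for each vertex of $H$.
Given a collection $\R=(R_v: v \in V(H))$ of subsets of $V(G)$, the subdivision is {\it $\R$-compatible} if for each $v$, the branch vertex for $v$ lies in $R_v$.

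\begin{theorem}[Liu \cite{liu}] \label{main}
For each graph $H$ there is a function $f_H$ with the following property.
Let $G$ be a graph, $\R=(R_v: v \in V(H))$ a collection of subsets of $V(G)$, and $k$ a positive integer.
Then $G$ half-integrally packs $k$ $\R$-compatible subdivisions of $H$, or some set of at most $f_H(k)$ vertices meets every $\R$-compatible subdivision of $H$ in $G$.
\end{theorem}

As noted in \cite{liu}, Conjecture \ref{conj} follows, because having an $H$-minor amounts to containing a subdivision of one of finitely many graphs.

Liu's proof treats large clique minors separately and otherwise applies the structure theorem for excluded minors.
It then controls subdivisions in surfaces and vortices by a well-quasi-ordering argument, the unique linkage theorem and a theorem on disjoint paths in surfaces.
Paul, Protopapas, Thilikos and Wiederrecht \cite{pptw} later gave a constructive proof of Conjecture \ref{conj}, as part of a structural study of Erd\H{o}s-P\'{o}sa dualities for minors.

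The purpose of this paper is to give a short proof of Theorem \ref{main}.
Apart from textbook facts, it uses two results: the grid theorem for tangles and the unique linkage theorem.
The latter is a deep theorem about a single linkage, and its original proof relies on the structure theorem.
It is also an ingredient of \cite{liu}, where it is used as a bound on tree-width.
We use the bound on path-width proved in the same paper \cite{rsXXI}.
No lemma of \cite{liu} is used.

\section{Outline of the proof and organization of the paper}

Call an $\R$-compatible subdivision of $H$ a {\it copy}.
Section \ref{sec:notation} contains the definitions and the two quoted theorems.
In Section \ref{sec:rerouting} we derive our only rerouting tool, Lemma \ref{reroute}.
It says that if many disjoint connected subgraphs hang from the columns of a wall, then any subdivision can be rerouted to miss one of them.

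\subsection{The connected case}

Suppose that $H$ is connected and that no small set meets all copies.

\medskip

\noindent{\bf Step 1: finding a wall.}
We may assume that the copies define a tangle, and so there is a large wall that no small set separates from all copies.

\medskip

\noindent{\bf Step 2: finding a hub.}
Inside the wall we find a smaller one, the {\it hub}, such that even after deleting any small set, some copy avoids the hub and is connected to the end of one of its columns.
This is done in Section \ref{sec:finding}.

\medskip

\noindent{\bf Step 3: adding copies one at a time.}
We divide the rows of the hub into $k$ bands.
The $i$-th copy may use the $i$-th band freely, and may enter the hub through any column that no other copy enters.
This keeps the packing half-integral inside the hub.
Let $D$ be the set of vertices used twice outside the hub, chosen as small as possible.
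If a small set separates $D$ from the ends of the columns, then Step 2 supplies a further copy avoiding $D$.
Otherwise many disjoint paths lead from the columns to $D$.
We hand each path to the first copy that it runs into.
One copy receives many of them, and rerouting it through its own band improves the packing.
This is done in Section \ref{sec:using}.

\medskip

Section \ref{sec:EP} carries out Step 1 and reduces the general case to the connected case.

\subsection{Borrowed ideas}

The tangle in Step 1 is standard; it is used in \cite{reed} and in \cite[Section 10]{liu}.
The reduction to connected graphs is the one in \cite[Section 10]{liu}, with a greedy choice in place of Hall's theorem.
Deleting and contracting edges until a linkage becomes vital is the usual way to apply the unique linkage theorem, as in \cite[Section 8]{liu}.
Letting different members of a packing cross in a wall is the usual source of half-integrality \cite{reed,ghkko}.
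Minimizing the number of edges outside a fixed set of paths is also a familiar device; see for example \cite{dkw}.

\section{Notations and known results} \label{sec:notation}

Graphs are finite and may have loops and parallel edges, and a path may consist of one vertex.
We write $[n]=\{1,\dots,n\}$.
We assume that $H$ has a vertex, since Theorem \ref{main} is trivial otherwise.
When $H$, $G$ and $\R$ are given, a {\it copy} is an $\R$-compatible subdivision of $H$ in $G$.
For a subgraph $G'$ of $G$, let $\nu(G')$ be the largest number of copies that $G'$ half-integrally packs, and let $\tau(G')$ be the least size of a vertex set meeting all copies contained in $G'$.

For a tree $T$, a {\it $T$-model} in $G$ is a family $(F_t: t \in V(T))$ of disjoint non-null connected subgraphs, called {\it branch sets}, such that $G$ has an edge between $F_s$ and $F_t$ whenever $st \in E(T)$.
About path-width we need only that it does not increase under taking minors and that it is unbounded on trees \cite{rsI}.

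A {\it linkage} is a subgraph whose components are paths.
Two linkages are {\it equivalent} if their components have the same pairs of ends.
A linkage $L$ in $G$ is {\it vital} if $V(L)=V(G)$ and no other linkage in $G$ is equivalent to $L$.

\begin{theorem}[Robertson and Seymour \cite{rsXXI}; see also {\cite[Theorem 2]{ak}}] \label{unique}
For each positive integer $p$ there is an integer $w$ such that every graph having a vital linkage with at most $p$ components has path-width at most $w$.
\end{theorem}

An {\it $a \times b$ mesh} is the union of disjoint paths $P_1,\dots,P_a$, its {\it rows}, and disjoint paths $C_1,\dots,C_b$, its {\it columns}, each traversed from a specified first vertex, such that
\begin{itemize}
\item every $P_i \cap C_j$ is a path, and
\item every row meets $C_1,\dots,C_b$ in this order, and every column meets $P_1,\dots,P_a$ in this order.
\end{itemize}
A wall is a mesh.
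Any non-empty sets of rows and of columns of a mesh again form a mesh.

A {\it separation} of $G$ is a pair $(A,B)$ of vertex sets with $G[A] \cup G[B]=G$, and its {\it order} is $|A \cap B|$.
A {\it tangle of order $\theta$} is a set $\T$ of separations of order less than $\theta$ such that
\begin{itemize}
\item for each separation $(A,B)$ of order less than $\theta$, exactly one of $(A,B)$ and $(B,A)$ is in $\T$, and
\item $G[A_1] \cup G[A_2] \cup G[A_3] \neq G$ for all $(A_1,B_1),(A_2,B_2),(A_3,B_3) \in \T$.
\end{itemize}

\begin{theorem}[Robertson, Seymour and Thomas {\cite[(2.3)]{rst}}; see also {\cite[Section 2]{ghkko}}] \label{grid}
For each integer $g \geq 3$ there is an integer $\theta(g) \geq g$ with the following property.
If $\T$ is a tangle of order $\theta(g)$ in $G$, then $G$ contains a $g \times g$ mesh $W$ such that for every $(A,B) \in \T$ of order less than $g$, no row of $W$ is contained in $G[A]$.
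\end{theorem}

\section{Rerouting} \label{sec:rerouting}

This section is devoted to Lemma \ref{reroute}.
We begin with a statement about linkages.

\begin{lemma} \label{tree}
For each positive integer $p$ there is a tree $T$ with the following property.
If $L$ is a linkage in a graph $G$ with at most $p$ components, and $(F_t: t \in V(T))$ is a $T$-model in $G$, then some linkage in $G$ equivalent to $L$ is disjoint from some $F_t$.
\end{lemma}

\begin{proof}
Let $w$ be given by Theorem \ref{unique}, and let $T$ be a tree of path-width greater than $w$.
Suppose that $G$, $L$ and $(F_t)$ form a counterexample with $|V(G)|+|E(G)|$ minimum.
We may assume that each $F_t$ is a tree.
Let $U$ be the tree formed by the branch sets and one edge between $F_s$ and $F_t$ for each $st \in E(T)$.

Let $L'$ be any linkage equivalent to $L$.
Then $L'$ contains every vertex and edge of $G$ that is not in $U$.
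Otherwise, deleting that vertex or edge gives a smaller counterexample, with $L'$ in place of $L$.

Suppose that some vertex $v$ of some $F_t$ is not in $L'$.
Since $L'$ meets $F_t$, there is an edge $uv$ in $F_t$.
Contract it, and call the new vertex $u$.
The resulting graph still contains $L'$ and a $T$-model.
By minimality, it has a linkage equivalent to $L'$ that misses a branch set.
Now undo the contraction.
If a path of this linkage uses $u$, we can repair it within the edge $uv$ without changing its ends.
This gives a linkage in $G$ that is equivalent to $L$ and misses a branch set, a contradiction.

So $V(L')=V(G)$, and this applies to $L$ as well.
Hence every vertex has the same degree in $L'$ as in $L$.
The symmetric difference of $E(L)$ and $E(L')$ therefore has even degree at every vertex.
It is contained in the tree $U$, so it is empty.
Thus $L$ is vital.
This contradicts Theorem \ref{unique}, as $T$ is a minor of $G$.
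\end{proof}

\begin{lemma} \label{reroute}
For each positive integer $p$ there is a positive integer $m$ with the following property.
Suppose that a graph $G$ contains
\begin{itemize}
\item a subdivision $S$ of a graph $J$ with at most $p$ vertices and at most $p$ edges,
\item an $m \times m$ mesh $M$ with columns $C_1,\dots,C_m$, and
\item disjoint connected subgraphs $X_1,\dots,X_m$, where $X_i$ contains the first vertex of $C_i$ and meets no other column and no row of $M$.
\end{itemize}
Then $S \cup M \cup X_1 \cup \dots \cup X_m$ contains a subdivision of $J$ that is disjoint from some $X_i$ and has the same branch vertex as $S$ for each vertex of $J$.
\end{lemma}

Note that $S$ may intersect $M$ and the $X_i$ arbitrarily.

\begin{proof}
Let $T$ be given by Lemma \ref{tree}.
Let $T^+$ be a rooted tree having $p+1$ disjoint subtrees isomorphic to $T$, and let $m=|V(T^+)|$.
Number the vertices of $T^+$ by $1,\dots,m$ in post-order, so that the descendants of $i$, including $i$, form an interval with largest element $i$.

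We may assume that $G=S \cup M \cup X_1 \cup \dots \cup X_m$.
Let $P_1,\dots,P_m$ be the rows of $M$.
For $i \in [m]$, let $F_i$ be the union of
\begin{itemize}
\item $X_i$,
\item the part of $C_i$ strictly before $P_j$, where $j$ is the parent of $i$ (all of $C_i$ if $i$ is the root), and
\item the minimal subpath of $P_i$ containing $P_i \cap C_h$ for every descendant $h$ of $i$.
\end{itemize}
Each $F_i$ is connected, since the parent of $i$ is larger than $i$.
The row part of $F_i$ meets $C_h$ only if $h$ is a descendant of $i$.
If moreover $h \neq i$, then the parent of $h$ is at most $i$, so the column part of $F_h$ ends before $P_i$.
Hence the $F_i$ are disjoint.
If $j$ is the parent of $i$, then the vertex of $C_i$ following the column part of $F_i$ lies in $P_j \cap C_i \subseteq F_j$.
So $(F_i: i \in [m])$ is a $T^+$-model.

Let $N$ be the set of branch vertices of $S$.
Since $|N| \leq p$, some of the $F_i$ form a $T$-model in $G-N$.
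Also, $S-N$ is a linkage in $G-N$ with at most $p$ components.
By Lemma \ref{tree}, an equivalent linkage in $G-N$ misses some branch set $F_i$ of this $T$-model.
Adding $N$ and the edges of $S$ incident with $N$ to this linkage gives the required subdivision, which misses $X_i \subseteq F_i$.
\end{proof}

\section{Finding a hub} \label{sec:finding}

In this section and the next, $H$ is connected and $G$, $\R$ and $k$ are fixed.
Let $m$ be given by Lemma \ref{reroute} for $p=|V(H)|+|E(H)|+2$, and put
\[ n=km, \qquad s=mn, \qquad g=3s^2. \]

A {\it hub} is a mesh $\Omega$ in $G$ with $n$ rows in which no column has its first vertex on a row.
The first vertices of the columns are its {\it ports}, and $\Omega^\circ$ denotes the set of its other vertices.
The hub is {\it accessible} if for every $Y \subseteq V(G)$ with $|Y|<n$, some component of $G-(\Omega^\circ \cup Y)$ contains both a port and a copy that is disjoint from $\Omega$.

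\begin{lemma} \label{find hub}
Let $W$ be a $g \times g$ mesh in $G$.
Suppose that for every $Z \subseteq V(G)$ with $|Z|<g$, every component of $G-Z$ that contains a row of $W$ also contains a copy.
Then $G$ has an accessible hub.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_g$ be the rows of $W$.
Choose $2s$ disjoint {\it blocks}, each consisting of $s$ consecutive columns.
For each $b \in [2s]$, define a hub $\Omega_b$ as follows.
\begin{itemize}
\item Its rows are the minimal subpaths of $P_n,\dots,P_1$ that contain their intersections with all columns of the $b$-th block.
\item Its columns are the initial subpaths of the columns of the $b$-th block that end at their first vertex in $P_{n+1}$. They are traversed backwards, so the ports lie on $P_{n+1}$.
\end{itemize}
These hubs are disjoint from each other and from the rows $P_i$ with $i>n+1$.

Suppose that none of them is accessible, and let $Y_b$ be a set with $|Y_b|<n$ witnessing this for $\Omega_b$.
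Each $Y_b$ meets fewer than $n$ of the hubs.
Form a graph on $[2s]$ by joining distinct $b,b'$ if $Y_b$ meets $\Omega_{b'}$ or $Y_{b'}$ meets $\Omega_b$.
Each of its non-null subgraphs has average degree less than $2n$, so it is $2n$-colorable.
Hence it has a stable set $I$ of size $2s/(2n)=m$.

Let $Z=\bigcup_{b \in I}Y_b$, so that $|Z|<s$.
For each $b \in I$, choose a column $C^b$ of $W$ in the $b$-th block that misses $Z$.
Since $g \geq n+1+s+m$, we can also choose $m$ rows $P_i$ with $i>n+1$ that miss $Z$.
Let $M$ be the mesh formed by these rows and the columns $C^b$, and let $P$ be one of its rows.

By hypothesis, $G-Z$ contains a copy $S$ and a path $Q$ from $S$ to a vertex $r$ of $P$.
Take $Q$ as short as possible.
With the ends of $Q$ as additional branch vertices, $S \cup Q$ is a subdivision of a connected graph with at most $p$ vertices and at most $p$ edges.
Apply Lemma \ref{reroute} to $S \cup Q$, the mesh $M$, and the subgraphs $\Omega_b$ for $b \in I$.
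We obtain a connected graph
\[ S^* \subseteq S \cup Q \cup M \cup \bigcup_{b' \in I}\Omega_{b'} \]
that contains $r$ and a copy, and is disjoint from $\Omega_b$ for some $b \in I$.

The set $Y_b$ misses $S \cup Q \cup M$, and it misses $\Omega_{b'}$ for all $b' \in I-\{b\}$.
So $S^*$ is disjoint from $Y_b$.
The union of $S^*$, $P$, and the subpath of $C^b$ from its port in $\Omega_b$ to $P$ is therefore a connected subgraph of $G-(\Omega_b^\circ \cup Y_b)$.
It contains a port of $\Omega_b$ and a copy disjoint from $\Omega_b$, contrary to the choice of $Y_b$.
\end{proof}

\section{Using a hub} \label{sec:using}

We now construct the packing.

\begin{lemma} \label{use hub}
If $G$ has an accessible hub, then $\nu(G) \geq k$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an accessible hub, and let $G_0=G-\Omega^\circ$.
Divide the rows of $\Omega$ into $k$ groups of $m$ consecutive rows.
Let $M_i$ be the mesh formed by the rows of the $i$-th group and all columns of $\Omega$.
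A sequence $(S_1,\dots,S_j)$ of copies, where $0 \leq j \leq k$, is {\it good} if
\begin{itemize}
\item[(G1)] for each $i \in [j]$, $S_i \subseteq G_0 \cup M_i$ and no branch vertex of $S_i$ is in $\Omega$, and
\item[(G2)] each port lies in at most one term, and each vertex outside $\Omega$ lies in at most two terms.
\end{itemize}

\medskip

\noindent{\bf Claim 1:} Every vertex of $G$ lies in at most two terms of a good sequence.

\noindent{\bf Proof of Claim 1:}
By (G2), we need only consider a vertex $v \in \Omega^\circ$.
Let the {\it band} $B_i$ consist of the rows of the $i$-th group and, for each column, the minimal subpath containing its intersections with these rows.
The bands are disjoint.

Suppose that $v$ is in $S_i$ but not in $B_i$.
Then $v$ lies on a column $C$.
In $G_0 \cup M_i$, each vertex of $C-V(B_i)$ other than the port is incident only with edges of $C$.
Since $S_i$ has degree two at each of its vertices in $\Omega$, it follows $C$ from $v$ away from $B_i$.
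It cannot stop at the last vertex of $C$, so it reaches the port of $C$.

Thus if $S_i$ contains $v$, then either $v$ is in $B_i$, or $v$ is on a column whose port is in $S_i$.
Each alternative holds for at most one $i$.
$\Box$

\medskip

The empty sequence is good.
Let $j$ be the largest length of a good sequence.
By Claim 1, it suffices to obtain a contradiction from the assumption $j<k$.
The {\it overlap} of a good sequence is the set of vertices outside $\Omega$ that lie in two of its terms.
Let $D$ be a smallest overlap of a good sequence of length $j$.

\medskip

\noindent{\bf Claim 2:} $G_0$ contains $n$ disjoint paths from the set of ports to $D$.

\noindent{\bf Proof of Claim 2:}
Otherwise, Menger's theorem gives a set $Y$ with $|Y|<n$ such that no component of $G_0-Y$ contains both a port and a vertex of $D$.
Since $\Omega$ is accessible, there is then a copy disjoint from both $\Omega$ and $D$.
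Appending it to a good sequence of length $j$ with overlap $D$ gives a longer good sequence, a contradiction.
$\Box$

\medskip

Fix such paths $Q_1,\dots,Q_n$, each meeting $\Omega$ only in its first vertex and $D$ only in its last vertex.
Call an edge of $G$ {\it cheap} if it belongs to $\Omega \cup Q_1 \cup \dots \cup Q_n$, and {\it expensive} otherwise.
Among the good sequences of length $j$ with overlap $D$, choose $(S_1,\dots,S_j)$ to minimize the sum, over all $i$, of the number of expensive edges of $S_i$.

We say that $S_i$ {\it marks} its branch vertices and the ends of its expensive edges.
So if $S_i$ contains a vertex and does not mark it, then $S_i$ has two cheap edges at that vertex.
The last vertex of $Q_a$ is incident with only one cheap edge, so it is marked by both terms that contain it.
Let $x_a$ be the first vertex of $Q_a$ that is marked by some term, and let $X_a$ be the subpath of $Q_a$ from its port to $x_a$.

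\medskip

\noindent{\bf Claim 3:} For each $a \in [n]$ there is $i(a) \in [j]$ such that $S_{i(a)}$ marks $x_a$ and no other term meets $X_a-x_a$.

\noindent{\bf Proof of Claim 3:}
Every term containing $x_a$ marks it.
Indeed, either $x_a$ lies in only one term, or $x_a \in D$ and it is the last vertex of $Q_a$.
So if no term meets $X_a-x_a$, we may take any term containing $x_a$.

Now suppose that $S_i$ meets $X_a-x_a$.
Each vertex of $X_a-x_a$ is marked by no term and is incident with exactly two cheap edges.
(At the port, these are the first edge of $Q_a$ and the first edge of the column.)
Hence $S_i$ contains all of $X_a$, including the port and $x_a$.
By (G2) only one term contains the port, so we may take $i(a)=i$.
$\Box$

\medskip

Since $n=km$, there are $i \in [j]$ and a set $I \subseteq [n]$ of size $m$ such that $i(a)=i$ for all $a \in I$.
Let $M$ be the mesh formed by the rows of the $i$-th group and the columns whose ports lie on the paths $X_a$ with $a \in I$.
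By Lemma \ref{reroute}, there is a copy
\[ S_i' \subseteq S_i \cup M \cup \bigcup_{a \in I}X_a \]
that has the same branch vertices as $S_i$ and is disjoint from $X_b$ for some $b \in I$.

Replace $S_i$ by $S_i'$.
Then (G1) still holds.
Every vertex of $G_0$ that is in $S_i'$ but not in $S_i$ lies in $X_a-x_a$ for some $a \in I$, so by Claim 3 it lies in no other term.
Hence (G2) still holds, and the new overlap is a subset of $D$.
By the choice of $D$, it equals $D$.

Every expensive edge of $S_i'$ is an edge of $S_i$.
The vertex $x_b$ is not in $S_i'$, so it is not a branch vertex of $S_i$.
Since $S_i$ marks $x_b$, some expensive edge of $S_i$ is incident with $x_b$, and this edge is not in $S_i'$.
So $S_i'$ has fewer expensive edges than $S_i$, contrary to the choice of the sequence.
\end{proof}

\section{Half-integral Erd\H{o}s-P\'{o}sa property} \label{sec:EP}

We first prove Theorem \ref{main} for connected graphs $H$.

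\begin{lemma} \label{connected}
Let $H$ be connected, let $k$ be a positive integer, and let $\theta=\theta(g)$, where $g$ is as in Section \ref{sec:finding}.
For all $G$ and $\R$, if $\nu(G)<k$, then $\tau(G) \leq 6k\theta$.
\end{lemma}

\begin{proof}
If $\nu(G)=0$, then $\tau(G)=0$.
We show by induction on $|V(G)|$ that if $1 \leq \nu(G)<k$, then $\tau(G) \leq 3\theta(2\nu(G)-1)$.
Suppose that this fails for $G$.
In particular, $\tau(G)>3\theta$.

Let $(A,B)$ be a separation of order less than $\theta$, and let $G_1=G-B$ and $G_2=G-A$.
Since $H$ is connected, every copy that misses $A \cap B$ lies in $G_1$ or in $G_2$.
So at least one of $G_1$ and $G_2$ contains a copy.
If both do, then $\nu(G_1)+\nu(G_2) \leq \nu(G)$, and induction gives
\[ \tau(G) \leq \theta+3\theta(2\nu(G_1)-1)+3\theta(2\nu(G_2)-1) \leq 3\theta(2\nu(G)-1), \]
a contradiction.
Hence exactly one of them contains a copy.

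Let $\T$ be the set of separations $(A,B)$ of order less than $\theta$ for which $G-A$ contains a copy.
Given $(A_1,B_1),(A_2,B_2),(A_3,B_3) \in \T$, some copy misses all three sets $A_i \cap B_i$, because $\tau(G)>3\theta$.
This copy lies in $G-A_i$ for every $i$, so $A_1 \cup A_2 \cup A_3 \neq V(G)$.
Thus $\T$ is a tangle of order $\theta$.

Let $W$ be the mesh given by Theorem \ref{grid}.
Let $|Z|<g$, and let $K$ be a component of $G-Z$ containing a row of $W$.
The separation $(V(K) \cup Z,V(G)-V(K))$ has order less than $g$, and it is not in $\T$ by the choice of $W$.
So its reverse is in $\T$, which means that $K$ contains a copy.
Lemmas \ref{find hub} and \ref{use hub} now give $\nu(G) \geq k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H_1,\dots,H_c$ be the components of $H$.
We use induction on $c$; the case $c=1$ is Lemma \ref{connected}.
Let $c \geq 2$.
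Let $\HH$ be the finite set of graphs obtained from $H$ by adding an edge between two different components, where each end of the new edge is either a vertex of $H$ or a new vertex subdividing an edge of $H$.
Every member of $\HH$ has $c-1$ components.
Define
\[ f_H(k)=\sum_{H' \in \HH}f_{H'}(k)+ck\sum_{i=1}^c f_{H_i}(k). \]

Suppose that $G$ does not half-integrally pack $k$ copies of $H$.
By a copy of $H_i$ or of $H' \in \HH$ we mean a subdivision in which the branch vertex for $v$ lies in $R_v$ whenever $v \in V(H)$.
Every copy of a member of $\HH$ contains a copy of $H$.
So by induction, there is a set $Z_0$ of at most $\sum_{H' \in \HH}f_{H'}(k)$ vertices that meets all copies of all members of $\HH$.
Let $G'=G-Z_0$.
The components of any copy of $H$ in $G'$ lie in distinct components of $G'$.
Otherwise, a shortest path in $G'$ between two components of the copy would extend it to a copy of a member of $\HH$.

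Call $i \in [c]$ {\it scarce} if fewer than $ck$ components of $G'$ contain a copy of $H_i$.
For each scarce $i$ and each such component $K$ that does not half-integrally pack $k$ copies of $H_i$, choose at most $f_{H_i}(k)$ vertices meeting all copies of $H_i$ in $K$.
Let $Z_1$ be the set of all chosen vertices.
Then $|Z_0 \cup Z_1| \leq f_H(k)$.

Suppose that $G'-Z_1$ contains a copy $S$ of $H$.
For each scarce $i$, the component $K_i$ of $G'$ containing the part of $S$ that corresponds to $H_i$ half-integrally packs $k$ copies of $H_i$.
These components $K_i$ are distinct.
For each remaining $i$ in turn, choose $k$ components of $G'$ that contain a copy of $H_i$ and differ from the components $K_{i'}$ and from all earlier choices.
This is possible because at most $ck$ components are needed in total.

For every $i \in [c]$ we now have a half-integral packing of $k$ copies of $H_i$, and packings for different $i$ lie in different components of $G'$.
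Combining them gives a half-integral packing of $k$ copies of $H$, a contradiction.
Therefore $Z_0 \cup Z_1$ meets every copy of $H$.
\end{proof}

We remark that Theorem \ref{unique} affects only the constant $m$, which does not depend on $k$.
Taking the function $\theta$ of Theorem \ref{grid} to be non-decreasing, the proof gives
\[ f_H(k) \leq c_H k^2\,\theta(c_H k^2) \]
for a constant $c_H$ depending only on $H$.
So a polynomial bound in Theorem \ref{grid} (see \cite{cc} and \cite[Section 14]{ktw}) makes $f_H$ a polynomial whose degree does not depend on $H$.

\end{document}
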